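# Two-particle irreducible effective actions with Padé summation: convergence on the cut and at infinite coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Whittingham proposed Padé summation of the two-particle irreducible (2PI) diagram series and tested it at low order in a zero dimensional quartic model. We prove that this hybrid method converges, in the $O(N)$ version of the model for every $N$. Neither ingredient suffices alone. As the order $n$ grows, every solution of the truncated 2PI equation of motion tends to zero. Ordinary Padé approximants have relative error at least $\exp[-2\sqrt n(\kappa_0+o(1))]$, where $\kappa_0=\operatorname{Re}(m^2\sqrt{3/\lambda})$ vanishes on the negative coupling axis and at infinite coupling. In contrast, both hybrid schemes have a solution that tends to the exact Green function $\bar G$ uniformly for $|\lambda|\ge\lambda_0>0$ and $|\arg\lambda|\le\pi$, including both sides of the cut and $\lambda=\infty$. After an explicit subtraction of spurious poles, this solution is unique in a prescribed region and has relative error at most $\exp[-2\sqrt n(\kappa-o(1))]$. Here $\kappa=\operatorname{Re}[\sqrt{3/\lambda}\,(\bar G^{-1}-N\lambda\bar G/6)]$, and $\kappa>\kappa_0$ at every coupling. The spectral function and the strong coupling coefficients converge as well.

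**Keywords:** two-particle irreducible effective action, Padé approximant, resummation, spectral function, potential theory

## 1. Introduction

Approximations derived from the 2PI effective action [2,3] replace the perturbation series for the Green function by a self-consistent equation built from skeleton diagrams. They are usually called systematically improvable, because further diagrams can always be added. Whether this leads to the exact answer is a separate question. For quartic integrals the skeleton series is known to be asymptotic [4], and in some fermionic models it converges to an unphysical branch [5,6].

Brown and Whittingham [1] studied the question in zero dimensional $\phi^4$ theory, which also describes a scalar zero mode in de Sitter space [7]. They found that the lowest 2PI truncation has a branch cut in the coupling and the correct strong coupling power. It outperforms the corresponding Padé and Borel–Padé approximants. They also introduced two hybrid methods, in which Padé summation is applied to the 2PI action or to its equation of motion. Their evidence reached fourth order and was mixed at strong coupling. They left open the behaviour at higher order and the removal of spurious solutions. A broader numerical comparison of diagrammatic methods in the $O(N)$ model appears in [8]. We know of no convergence proof for either hybrid method.

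The standard theorems on Padé approximants do not supply one. The classical theory of divergent series requires a Stieltjes series [9]. In this model the skeleton coefficients are, up to rescaling, free cumulants of the Askey–Wimp–Kerov distribution with parameter $c=N/2$. Belinschi, Bożejko, Lehner and Speicher [10] proved the relevant positivity for $-1\le c\le0$, but found numerically that it fails for several $c>0$. Stahl's theorem [11] needs no positivity, but it concerns convergent series. Moreover, a self-consistent equation requires an explicit convergence domain, large enough to contain the solution at every coupling.

We obtain such a domain, together with a rate. The main outside input is a theorem of Eremenko, Fuglede and Sodin [12] on minima of subharmonic functions. We apply it to all Riemann sheets of the self-energy at once, adapting the approach of Eremenko and Sodin to value distribution theory [13]. A reflection argument then locates the convergence domain. Self-consistency maps the entire closed cut plane of couplings into this domain, which explains why the hybrid methods work where ordinary Padé approximants fail.

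Section 2 derives the properties of the exact solution that we need. Section 3 gives lower bounds on the errors of Padé and Borel–Padé summation. Section 4 constructs the exact self-energy and shows that unsummed truncations collapse. Section 5 states and proves the convergence theorem, and Section 6 discusses its scope.

## 2. Exact solution of the zero dimensional $O(N)$ model

We take
$$
Z=\int_{\mathbb R^N}d^Nq\,\exp\Big(-\tfrac12m^2q^2-\tfrac1{4!}\lambda(q^2)^2\Big),\qquad \bar G=\frac{\langle q^2\rangle}{N}. \tag{1}
$$
The model of [1] is $N=1$. Put $c=N/2$; everything below holds for any real $c>0$. It is convenient to measure the bare and dressed inverse propagators by
$$
w=im^2\sqrt{3/\lambda},\qquad z=iG^{-1}\sqrt{3/\lambda}. \tag{2}
$$
Let $\mathbb H$ be the open upper half plane. For $m^2>0$ the range $|\arg\lambda|\le\pi$ corresponds to $w\in\overline{\mathbb H}$. The two sides of the cut are the two real half axes, and $\lambda=\infty$ is $w=0$. We write $a\asymp b$ when $a/b$ lies between two positive constants.

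The substitution $t=q^2\sqrt{\lambda/12}$ shows that the exact solution is $z=F(w)$, or $m^2\bar G=w/F(w)$, where
$$
F=-c\,\frac{I_c}{I_c'},\qquad I_c(w)=\int_0^\infty t^{c-1}e^{iwt-t^2/2}\,dt. \tag{3}
$$
The function $I_c$ is entire and $I_c'=iI_{c+1}$. Integration by parts gives $I_c''+wI_c'+cI_c=0$, and hence
$$
\frac{F'}{F}=w-J(F),\qquad J(z)=z+\frac cz. \tag{4}
$$
This Riccati equation is familiar from the theory of associated Hermite polynomials [10,14,15].

Rotating the contour in (3) by less than $\pi/4$ and applying Watson's lemma gives
$$
I_c(w)\sim(-iw)^{-c}\sum_{k\ge0}\frac{\Gamma(c+2k)}{k!\,(2w^2)^k},\qquad F(w)\sim w-\frac{c+1}{w}+\cdots. \tag{5}
$$
These expansions hold uniformly in closed subsectors of $-\pi/4<\arg w<5\pi/4$. The second contains odd powers with real coefficients and is ordinary perturbation theory.

The function $I_c$ has no zeros in $\overline{\mathbb H}$. To see this, fix $x$ and set $\psi(\eta)=e^{w^2/4}I_c(w)$ with $w=x+i\eta$. Then $\psi''=(c-\frac12-\frac14w^2)\psi$, and $\psi$ and $\psi'$ decay rapidly as $\eta\to\infty$. Suppose $\psi(\eta_0)=0$ with $\eta_0\ge0$. Multiplying the equation by $\bar\psi$, integrating and taking the imaginary part gives $x\int_{\eta_0}^\infty\eta|\psi|^2d\eta=0$. So $x=0$, but $I_c$ is positive on the imaginary axis. The same argument applies to $I_{c+1}$. Thus $F$ has neither zeros nor poles in $\overline{\mathbb H}$.

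On the real axis, $D=\operatorname{Im}(I_c'\bar I_c)$ satisfies $D'=-xD$ and $D(0)>0$. Therefore
$$
\operatorname{Im}F(x)=\frac{cD(0)\,e^{-x^2/2}}{|I_c'(x)|^2}\asymp(1+|x|)^{2c+2}e^{-x^2/2}. \tag{6}
$$
Since $F(w)-w\to0$ at infinity, the maximum principle gives $\operatorname{Im}F(w)>\operatorname{Im}w$ on $\overline{\mathbb H}$.

The harmonic function $\ln|F|$ tends to $+\infty$ at infinity, so its minimum on $\overline{\mathbb H}$ is attained at a real point $x_0$. By Hopf's lemma its inward derivative there is positive. By (4) that derivative is
$$
-\operatorname{Im}\frac{F'(x_0)}{F(x_0)}=\Big(1-\frac c{|F(x_0)|^2}\Big)\operatorname{Im}F(x_0).
$$
Hence $|F(x_0)|^2>c$, and
$$
F(\overline{\mathbb H})\subset\Delta:=\{z:\operatorname{Im}z>0,\ |z|>\sqrt c\}. \tag{7}
$$

The map $J$ takes $\Delta$ conformally onto $\mathbb H$. So $\operatorname{Im}[J(F(w))-w]$ is positive on the real axis. It is also harmonic and vanishes at infinity, which gives
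$$
\kappa(w):=\operatorname{Im}J(F(w))>\kappa_0(w):=\operatorname{Im}w\qquad(w\in\overline{\mathbb H}). \tag{8}
$$
By (4), this also shows that $F'\ne0$ on $\overline{\mathbb H}$. In the original variables,
$$
\kappa_0=\operatorname{Re}\big[m^2\sqrt{3/\lambda}\big],\qquad
\kappa=\operatorname{Re}\Big[\sqrt{3/\lambda}\,\Big(\frac1{\bar G}-\frac{N\lambda\bar G}{6}\Big)\Big].
$$
For $N=1$ at infinite coupling, $\kappa_0=0$ while
$$
\kappa=\frac{\Gamma(1/4)}{2\sqrt2\,\Gamma(3/4)}-\frac{\sqrt2\,\Gamma(3/4)}{\Gamma(1/4)}\approx0.568.
$$

## 3. Resummations of perturbation theory

### 3.1 Padé approximants at infinity

Let $f=\sum_{j\ge0}f_jz^{-j-1}$ be a real formal series. Its $n$-th Padé approximant is $\pi_n[f]=P_n/Q_n$, where
$$
Q_n\not\equiv0,\qquad \deg Q_n\le n,\qquad Q_nf-P_n=O(z^{-n-1}). \tag{9}
$$
Such polynomials always exist and their ratio is unique [9]. Cancelling a common factor preserves (9), so we take them real and coprime.

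Suppose $f(z)=\int d\nu(\zeta)/(z-\zeta)$, where $\nu$ is a possibly complex measure with moments $f_j$. Then (9) says that $\int pQ_n\,d\nu=0$ for polynomials $p$ of degree less than $n$. It follows that
$$
P_n(z)=\int\frac{Q_n(z)-Q_n(\zeta)}{z-\zeta}\,d\nu,\qquad
p(z)\,(Q_nf-P_n)(z)=\int\frac{p(\zeta)Q_n(\zeta)}{z-\zeta}\,d\nu \tag{10}
$$
whenever $\deg p\le n$.

We measure polynomials by $\|p\|^2=\int_{\mathbb R}|p|^2e^{-x^2/2}dx$. The orthonormal Hermite polynomials satisfy [16, §8.22]
$$
H_k(z)=a_ke^{z^2/4}\Big[\cos\Big(\sqrt{k+\tfrac12}\,z-\tfrac{k\pi}2\Big)+O\big(k^{-1/2}e^{\sqrt k|\operatorname{Im}z|}\big)\Big],\qquad a_k\asymp k^{-1/4},
$$
uniformly on bounded sets. Expanding in this basis gives, for $\deg p\le n$,
$$
|p(z)|\le\|p\|\,e^{\sqrt n(|\operatorname{Im}z|+o(1))},\qquad
|H_n(z)|=e^{\sqrt n(|\operatorname{Im}z|+o(1))}. \tag{11}
$$
The first estimate is locally uniform in $\mathbb C$, and the second in $\mathbb C\setminus\mathbb R$.

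The three-term recurrence gives $\|xp\|\le2\sqrt{n+1}\,\|p\|$. Consequently, for each fixed real $a$ and uniformly for $\deg p\le n$,
$$
\int_{\mathbb R}|p|^2(1+x^2)^ae^{-x^2/2}dx=e^{o(\sqrt n)}\|p\|^2. \tag{12}
$$
The upper bound follows by iterating the estimate for $\|xp\|$. The lower bound follows from the upper bound for $-a$ and the Cauchy–Schwarz inequality.

### 3.2 Padé approximation of the Green function

By (6) and Cauchy's formula,
$$
\frac1{F(w)}=\int_{\mathbb R}\frac{\tau(x)\,dx}{w-x},\qquad
\tau=\frac{\operatorname{Im}F}{\pi|F|^2}\asymp(1+|x|)^{2c}e^{-x^2/2}.
$$
This is the spectral representation of [1] in the variable $w$.

Let $m^2G_n^{\rm P}=A/B$ be the Padé approximant in $\lambda/m^4$ with degrees $(\lfloor n/2\rfloor,\lceil n/2\rceil)$. It uses perturbation theory through order $n$. The polynomials $w^nA(-3/w^2)$ and $w^{n+1}B(-3/w^2)$ satisfy (9) for $1/F$ with index $n+1$. Hence $m^2G_n^{\rm P}=w\,\pi_{n+1}[1/F]$, and (10) gives
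$$
\frac1{F(w)}-\pi_{n+1}[1/F](w)=\frac1{Q_{n+1}(w)^2}\int\frac{Q_{n+1}(x)^2\,\tau(x)}{w-x}\,dx.
$$
Normalise $\|Q_{n+1}\|=1$. For $w\in\mathbb H$, (12) shows that the imaginary part of the integral has modulus at least $e^{-o(\sqrt n)}$. With (11) we obtain
$$
\big|G_n^{\rm P}/\bar G-1\big|\ge e^{-2\sqrt n(\kappa_0+o(1))}. \tag{13}
$$
For real $w$ the approximant $\pi_{n+1}[1/F]$ is real or infinite, whereas $1/F$ is not real. So on the cut and at $\lambda=\infty$ the relative error stays bounded away from zero, and (13) holds there too.

### 3.3 Borel–Padé approximation

A Borel–Padé approximant has the form $\int_0^\infty e^{-t}r(\lambda t)\,dt$, where $r$ is rational with no poles on $[0,\infty)$. If $r(\infty)=0$, this is $O(\lambda^{-1}\ln\lambda)$ as $\lambda\to\infty$. Otherwise it is asymptotic to a nonzero multiple of $\lambda^k$ for an integer $k\ge0$. Since $\bar G\asymp\lambda^{-1/2}$, the supremum of its relative error over $\lambda\ge\lambda_0$ is at least $1$ at every order.

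## 4. 2PI approximations

The effective action is
$$
\Gamma[G]=\tfrac N2\big(-\ln G+m^2G\big)+\gamma(g),\qquad g=\lambda G^2,
$$
where $\gamma(g)=\frac{N(N+2)}{24}g+\cdots$ is the series of 2PI vacuum diagrams. Its equation of motion is
$$
1=m^2G+s(g),\qquad s(g)=\frac2c\,g\,\gamma'(g). \tag{14}
$$
The first $n$ coefficients of $\gamma$ carry the same information as perturbation theory for $\bar G$ through order $n$.

Since $g=-3/z^2$, we define the formal series
$$
f_s(z)=-z\,s(-3/z^2),\qquad f_\gamma(z)=-z\,\gamma(-3/z^2).
$$
Then (14) becomes
$$
w=z+f_s(z),\qquad f_s=-\frac{z^2}{c}\Big(\frac{f_\gamma}{z}\Big)'. \tag{15}
$$
Perturbation theory solves (14) order by order. So $z+f_s(z)$ is the formal inverse of the series (5) for $F$.

### 4.1 The exact self-energy

Take $R>\sqrt c$ sufficiently large. For $|z|\ge R$ and $-\pi/8\le\arg z\le9\pi/8$, Rouché's theorem and (5) give a unique solution $w=\omega(z)$ of $F(w)=z$ with $|w-z|<1$. It is holomorphic and has $z+f_s(z)$ as its asymptotic expansion. We now continue it analytically.

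Let $E_0$ consist of $0$ and the finite critical values of $F$. By (4), a critical point with value $z\ne0$ lies at $w=J(z)$. This has two consequences.

- Critical points are isolated, so each compact subset of $\mathbb C\setminus\{0\}$ contains finitely many critical values. Hence $E_0$ is closed and countable.
- We have $J(\Delta)=\mathbb H$, and $F'\ne0$ on $\mathbb H$. Hence $E_0\cap\Delta=\emptyset$.

Along any piecewise smooth path avoiding $E_0$, a local inverse of $F$ obeys
$$
\frac{d\omega}{dz}=\frac1{z\,(\omega-J(z))}.
$$
The right side is bounded when $|\omega|$ is large, so $\omega$ stays bounded along the path. At the end of a maximal continuation, $\omega$ therefore has a finite limit point. This point is not critical, and the local inverse there extends the continuation. So $\omega$ continues along every such path.

Because $\Delta$ is simply connected, $\omega$ is single valued on it. The identity theorem and (7) give $F\circ\omega=\mathrm{id}$ on $\Delta$ and $\omega\circ F=\mathrm{id}$ on $\overline{\mathbb H}$. Thus
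$$
\omega:\Delta\to\Omega:=\omega(\Delta)\ \text{ is conformal},\qquad \Omega\supset\overline{\mathbb H}. \tag{16}
$$

From now on $f_s$ and $f_\gamma$ also denote the functions
$$
f_s(z)=\omega(z)-z,\qquad f_\gamma(z)=cz\int_z^\infty\frac{f_s(\zeta)}{\zeta^2}\,d\zeta. \tag{17}
$$
They are holomorphic in $\Delta$, obey the second relation in (15), and have the formal series as their asymptotic expansions. Both continue along every path avoiding the closed countable set $E=E_0\cup\{\bar z:z\in E_0\}$.

*No branch of $f_s$ or $f_\gamma$ is real on an interval of the real axis.* Otherwise some branch of $\omega$ would be real there. Then $F$ would be real at a real point, contrary to (6).

### 4.2 Spectral representation

For real $x$ with $|x|\ge R$, write $\omega(x)=\xi+i\eta$, so that $\xi=x+O(1/x)$ and $\eta=O(1/x)$. Since $F'=1+O(x^{-2})$ nearby,
$$
0=\operatorname{Im}F(\xi+i\eta)=\operatorname{Im}F(\xi)+\eta\,\big(1+O(x^{-2})\big).
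$$
Let $f$ be $f_s$ or $f_\gamma$. After increasing $R$ if necessary, (6) and (17) give
$$
\rho(x):=-\frac1\pi\operatorname{Im}f(x)\asymp|x|^{\alpha}e^{-x^2/2}\qquad(|x|\ge R), \tag{18}
$$
with $\alpha=2c+2$ for $f_s$ and $\alpha=2c$ for $f_\gamma$.

Define $f$ in the mirror image of $\Delta$ by $f(\bar z)=\overline{f(z)}$. Cauchy's formula gives
$$
f(z)=\int_{|x|\ge R}\frac{\rho(x)\,dx}{z-x}+\frac1{2\pi i}\oint_{|\zeta|=R}\frac{f(\zeta)\,d\zeta}{z-\zeta}=:\int\frac{d\nu(\zeta)}{z-\zeta} \tag{19}
$$
for nonreal $z$ with $|z|>R$. Expanding as $z\to i\infty$ shows that the moments of $\nu$ are the coefficients of the formal series. Only the part of $\nu$ on the real axis is known to be positive.

### 4.3 Truncations without resummation

Write $f_s\sim\sum_{k\ge1}b_kz^{1-2k}$. Equations (18) and (19) give $b_k\asymp2^k\Gamma(k+c+\frac12)$ for large $k$. Hence, for large $n$ and all $k\le n$,
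$$
|b_k|\le Cb_n\frac{k!}{n!}\le Cb_n(e/n)^{n-k}.
$$
The $n$-th truncated equation of motion is $w=z+\sum_{k\le n}b_kz^{1-2k}$. If $|z|^2\le\varepsilon n$ with $\varepsilon$ small and fixed, the sum has modulus at least
$$
\tfrac12b_n|z|^{1-2n}\ge\tfrac12b_n(\varepsilon n)^{1/2-n}.
$$
This grows exponentially with $n$, so it cannot equal $|w-z|$ for bounded $w$. Thus, for $|\lambda|\ge\lambda_0$ and large $n$, *every* solution satisfies
$$
|\lambda G^2|<\frac3{\varepsilon n}. \tag{20}
$$
The divergence of the 2PI series was noted in [1,17]. Equation (20) shows that no choice of root can compensate for it.

## 5. Hybrid 2PI–Padé approximations

### 5.1 The approximants and their convergence

At order $n$, the two schemes of [1] replace either $\gamma$ or $s$ by a Padé approximant $A/B$ in $g$. We use degrees $(\lceil n/2\rceil,\lfloor n/2\rfloor)$, so even $n$ gives the diagonal approximants favoured there. The polynomials $P=-z^{n+1}A(-3/z^2)$ and $Q=z^nB(-3/z^2)$ satisfy (9). The hybrid equation of motion is therefore
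$$
w=\omega_n(z),\qquad
\omega_n=z+\pi_n[f_s]\quad\text{or}\quad
\omega_n=z-\frac{z^2}c\Big(\frac{\pi_n[f_\gamma]}z\Big)'. \tag{21}
$$

The approximant may have poles in $\Delta$, where the exact function has none. Removing spurious poles by subtracting principal parts is a known device [18]. We add an exponential weight, in the manner of Carleman's continuation formula, so that the subtraction preserves the convergence rate.

The map $t=(J-i)/(J+i)$ takes $\Delta$ conformally onto the unit disc. Put $\Delta_r=\{z\in\Delta:|t(z)|<r\}$ and fix $0<r<r_1<r_2<r_3<1$.

1. List the poles $\zeta_j$ of $\pi_n[f]$ in $\Delta_{r_3}$, with multiplicity.
2. Choose $\varrho_n\in[r_1,r_2]$ to maximise $\prod_j\big|\varrho_n-|t(\zeta_j)|\big|$.
3. Put $\chi_n=e^{2i\sqrt nJ}$, and let $S_n$ be the sum of the principal parts of $\omega_n/\chi_n$ at its poles in $\Delta_{\varrho_n}$.

The subtracted equation of motion is
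$$
w=\tilde\omega_n(z),\qquad\tilde\omega_n=\omega_n-\chi_nS_n. \tag{22}
$$
It uses only the first $n$ coefficients and the elementary function $J$. It coincides with (21) when there are no poles to remove.

**Theorem.** *Let $N>0$, and let $K$ be a compact subset of $\Omega$. In particular, $K$ may be the half disc corresponding to $\lambda_0\le|\lambda|\le\infty$, $|\arg\lambda|\le\pi$. The following hold for both hybrid schemes.*

*(a) Equation (21) has a solution that tends to $F(w)$ as $n\to\infty$, uniformly for $w\in K$.*

*(b) For $w\in K$ outside a union of discs whose total radius tends to zero, (21) has a solution whose Green function satisfies, uniformly,*
$$
\big|G_n/\bar G-1\big|\le e^{-2\sqrt n\,(\kappa(w)-o(1))}. \tag{23}
$$

*(c) Take $r$ close enough to $1$ that $F(K)\subset\Delta_r$. For all large $n$ and all $w\in K$, equation (22) has exactly one solution in $\Delta_r$. It is holomorphic in $w$ near $K$ and satisfies (23) uniformly on all of $K$.*

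By (8) and (13), the error in (c) is exponentially smaller in $\sqrt n$ than that of the ordinary Padé approximant at every nonzero coupling with $|\arg\lambda|\le\pi$.

The proof occupies the rest of this section. We use the following standard facts about subharmonic functions [19,20].

- A sequence that is locally bounded above on a domain has a subsequence which either tends to $-\infty$ locally uniformly or converges in $L^1_{\rm loc}$ to a subharmonic function. If that limit $V$ is continuous, the subsequence is at most $V+o(1)$ on compact sets (Hartogs' lemma).
- An equality or inequality between two subharmonic functions that holds almost everywhere holds everywhere.
- A closed countable set is removable for subharmonic functions that are locally bounded above. Countably many boundary points may be ignored in the maximum principle for functions bounded above.
- A subharmonic function bounded above on $\mathbb C$ is constant.

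We also use the following consequence of the main theorem of [12].

> **Eremenko–Fuglede–Sodin.** Let $W_1,\dots,W_q$ be subharmonic in a plane domain, and suppose that $\min(W_i,W_j)$ is subharmonic for every pair. Then $\min_jW_j$ agrees almost everywhere with a subharmonic function.

### 5.2 The large order limit

Let $f$ be $f_s$ or $f_\gamma$. Normalise $\|Q_n\|=1$ and put $Y_n=Q_nf-P_n$. By (11), (12) and (18), polynomials of degree at most $n$ satisfy
$$
\int|p|^2\,|d\nu|\le\|p\|^2e^{\sqrt n(2R+o(1))}.
$$
Use (10) with $p=Q_n$ and then with $p=H_n$. The Cauchy–Schwarz inequality gives
$$
|Q_nY_n|\le e^{\sqrt n(2R+o(1))},\qquad |Y_n|\le e^{\sqrt n(2R-|\operatorname{Im}z|+o(1))}, \tag{24}
$$
locally uniformly for nonreal $z$ with $|z|>R$.

The first formula in (10) gives $|P_n|\le e^{O(\sqrt n)}$ on bounded sets. Indeed, the divided difference is bounded by Cauchy's estimate and (11) when $|\zeta-z|\le1$, and by $|Q_n(z)|+|Q_n(\zeta)|$ otherwise.

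Write $L_n(a)=n^{-1/2}\ln|a|$. No subsequence of $L_n(Q_n)$ can tend to $-\infty$ locally uniformly. If one did, take $p=Q_n$ and $z=2iR$ in the second formula of (10). The left side and the integral over the circle would be $O(e^{-M\sqrt n})$ for every $M$. Taking imaginary parts, the same would hold for
$$
\int_{|x|\ge R}\frac{Q_n(x)^2\rho(x)}{x^2+4R^2}\,dx.
$$
Together with the smallness of $Q_n$ on $[-R,R]$, this contradicts (12) and (18).

Consider the discs in $\mathbb C\setminus E$ with rational centre and radius. A *branch* on such a disc means a function obtained by continuing $f$ from $\Delta$, or its reflection from the mirror image of $\Delta$, along a path in $\mathbb C\setminus E$. There are countably many branches. On a disc with real centre, every branch $h$ differs from the branch $h^*(z)=\overline{h(\bar z)}$, by Section 4.1. Since $\mathbb C\setminus E$ is connected, every disc carries at least two branches.

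Two distinct branches $h,k$ satisfy, locally,
$$
|h-k|\,(|P_n|+|Q_n|)\le C\big(|Q_nh-P_n|+|Q_nk-P_n|\big)\le C'(|P_n|+|Q_n|). \tag{25}
$$

Start with any sequence of orders. A diagonal argument gives a subsequence along which, in $L^1_{\rm loc}$,
$$
L_n(Q_n)\to U_Q,\qquad L_n(|P_n|+|Q_n|)\to U,\qquad L_n(Q_nh-P_n)\to V_h
$$
for all branches $h$, and $L_n(Y_n)\to V$ on $\Delta$. None of the limits $V_h$ is identically $-\infty$. Such behaviour would spread to all branches through overlapping discs and reflection, contradicting (25). The same then holds for $V$.

Since $\ln|h-k|$ is locally integrable, (25) gives
$$
\max(V_h,V_k)=U\qquad(h\ne k). \tag{26}
$$
Similarly, $P_n=Q_nf-Y_n$ gives $U=\max(U_Q,V)$ on $\Delta$. Finally, (11) and (24) give
$$
U_Q\le\operatorname{Im}z,\qquad U_Q+V\le2R,\qquad V\le2R-\operatorname{Im}z\qquad(z\in\mathbb H,\ |z|>R). \tag{27}
$$

### 5.3 Combining the Riemann sheets

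Enumerate the branches on one disc and write $V_j$ for their limits. By (26),
$$
\min(U+V_i,U+V_j)=V_i+V_j\qquad(i\neq j),
$$
which is subharmonic. The Eremenko–Fuglede–Sodin theorem therefore gives, for each $q\ge2$, a subharmonic function $T_q$ equal almost everywhere to $U+\min_{j\le q}V_j$.

By (26), at most one $V_j$ differs from $U$ at any point. Hence
$$
T_q+(q-2)U=V_1+\dots+V_q \tag{28}
$$
almost everywhere, and so everywhere. For the same reason the decreasing limit $T$ of the $T_q$ is finite almost everywhere, and is therefore subharmonic. It equals $U+\inf_hV_h$ almost everywhere, so the definitions on overlapping discs agree. Since $T\le2U$, it extends across $E$ to a subharmonic function on $\mathbb C$.

For $z\in\mathbb H$ with $|z|>R$, (27) gives
$$
T\le U+V=\max(U_Q+V,\,2V)\le4R.
$$
The same bound holds in the lower half plane by symmetry. Thus $T$ is bounded above on $\mathbb C$, so *$T$ is constant*.

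Put $u=U-T/2\ge0$ and $v=V-T/2$. At almost every point of $\Delta$, either $V=U$ or $V=\inf_hV_h=T-U$. So $v=\pm u$ almost everywhere, which can be written as $u+v=2\max(v,0)$. Both sides of this identity are subharmonic, and therefore
$$
|v|=u\quad\text{everywhere on }\Delta. \tag{29}
$$

Now let $x\in\mathbb R\setminus E$. Since $P_n$ and $Q_n$ are real, $V_h(x)=V_{h^*}(x)$ for every branch $h$. As $h\neq h^*$, (26) shows that $V_h(x)=U(x)$ for all $h$. Then (28) gives $T=2U(x)$, that is, $u(x)=0$.

By (27), the function $u-\operatorname{Im}z$ is bounded above on $\mathbb H$. The maximum principle now gives
$$
0\le u\le\operatorname{Im}z\quad\text{on }\mathbb H. \tag{30}
$$
Equations (27), (29) and (30) also give a constant $C$ with
$$
v\le C-\operatorname{Im}z\ \text{ on }\Delta,\qquad u\ge\operatorname{Im}z-C\ \text{ on }\mathbb H. \tag{31}
$$
The superharmonic function $\operatorname{Im}z-u$ thus lies between $0$ and $\min(C,\operatorname{Im}z)$. Its greatest harmonic minorant is bounded and has zero boundary values, so it vanishes. The Riesz decomposition is therefore
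$$
u(z)=\operatorname{Im}z-\frac12\int_{\mathbb H}\ln\Big(1+\frac{4\operatorname{Im}z\operatorname{Im}\zeta}{|z-\zeta|^2}\Big)\,d\mu(\zeta), \tag{32}
$$
where $\mu\ge0$ is the Riesz measure of $u$ in $\mathbb H$.

### 5.4 The domain of convergence

We next show that $v<0$ throughout $\Delta$, using a version of the classical method of moving spheres. Write $\theta=\arg z$.

Fix $a>\sqrt c$. By (29)–(31), the subharmonic function $v+\operatorname{Im}z$ is bounded above and is at most $2\operatorname{Im}z$. The maximum principle on $\mathbb H\cap\{|z|>a\}$ gives
$$
v+\operatorname{Im}z\le\frac{2a^2\operatorname{Im}z}{|z|^2}.
$$
So $v<0$ for $|z|>\sqrt2\,a$.

Let $b\ge\sqrt c$ be the least radius such that $v<0$ on $\mathbb H\cap\{|z|>b\}$. In that region $v=-u$, so both $u$ and $-u$ are subharmonic. Hence $u$ is harmonic there, and $\mu$ is carried by $|\zeta|\le b$.

Let $\hat z=b^2/\bar z$ be the reflection in the circle $|z|=b$. For $|\zeta|\le b<|z|$,
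$$
b^2|z-\zeta|^2-|b^2-\bar z\zeta|^2=(|z|^2-b^2)(b^2-|\zeta|^2)\ge0.
$$
It follows that $\operatorname{Im}\hat z/|\hat z-\zeta|^2\ge\operatorname{Im}z/|z-\zeta|^2$. The integral in (32) is thus at least as large at $\hat z$ as at $z$, and
$$
u(z)-u(\hat z)\ge\Big(|z|-\frac{b^2}{|z|}\Big)\sin\theta\qquad(z\in\mathbb H,\ |z|>b). \tag{33}
$$

Suppose that $b>\sqrt c$, and choose $1<\ell<b/\sqrt c$. The function $\Psi(z)=v(z)+v(\hat z)$ is subharmonic near the half annulus $b/\ell\le|z|\le b\ell$ in $\mathbb H$. On the outer arc, (29) and (33) give
$$
\Psi\le-u(z)+u(\hat z)\le-b(\ell-\ell^{-1})\sin\theta.
$$
The same bound holds on the inner arc by symmetry. On the real segments $\limsup\Psi\le0$ by (30). The maximum principle gives
$$
\Psi\le-\delta\Big(\frac{|z|}b+\frac b{|z|}\Big)\sin\theta,\qquad\delta=b\,\frac{\ell-\ell^{-1}}{\ell+\ell^{-1}}>0.
$$
In particular $v\le-\delta\sin\theta$ on $|z|=b$.

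On $|z|=b/\ell$ we have $v\le(b/\ell)\sin\theta$. Between these two arcs, therefore,
$$
v\le\big(A|z|+B/|z|\big)\sin\theta,
$$
where $A$ and $B$ are chosen to match the two boundary bounds. The radial factor equals $-\delta$ at $|z|=b$, so it remains negative for slightly smaller $|z|$. This contradicts the minimality of $b$.

Hence $b=\sqrt c$. Since $u(\hat z)\ge0$, (33) now shows that
$$
v=-u\ \text{ is harmonic on }\Delta,\qquad u\ge\operatorname{Im}J\ \text{ on }\Delta. \tag{34}
$$

We translate this back into an estimate on the approximants. Since $V<U$ on $\Delta$, we have $U_Q=U$ there, and this function is harmonic. Let $O$ be an open set with compact closure in $\Delta$. Let $p_n$ be the monic polynomial whose zeros are the zeros of $Q_n$ in $O$.

Weak convergence of Riesz measures gives $\deg p_n=o(\sqrt n)$, so $L_n(p_n)\to0$ in $L^1_{\rm loc}$. The functions $L_n(Q_n/p_n)$ are harmonic in $O$ and hence converge to $U$ locally uniformly there. Hartogs' lemma gives $L_n(Y_n)\le V+o(1)$ on compact sets. As $V-U=-2u$, we obtain
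$$
\deg p_n=o(\sqrt n),\qquad\big|p_n\,(f-\pi_n[f])\big|\le e^{-2\sqrt n(\operatorname{Im}J-o(1))}, \tag{35}
$$
uniformly on compact subsets of $O$. Every sequence of orders has a subsequence satisfying (35), so (35) holds for the full sequence.

### 5.5 Solving the equation of motion

In both schemes, (35) implies
$$
\big|p_n^2\,(\omega-\omega_n)\big|\le e^{-2\sqrt n(\operatorname{Im}J-o(1))} \tag{36}
$$
on compact subsets of $O$. For $f=f_s$ this follows from $|p_n|\le e^{o(\sqrt n)}$. For $f=f_\gamma$, put $e_n=p_n(f-\pi_n[f])/z$, which is holomorphic in $O$. Then
$$
p_n^2(\omega-\omega_n)=-\frac{z^2}c\,(p_ne_n'-p_n'e_n).
$$
Here (36) follows from Cauchy's estimates on discs of radius $1/n$ and the continuity of $J$.

We need two classical lower bounds for a monic polynomial of degree $d$. By Chebyshev's inequality, its maximum modulus on a real interval of length $l$ is at least $(l/4)^d$. By Cartan's lemma, its modulus is at least $\epsilon^d$ outside at most $d$ discs of total radius at most $2e\epsilon$.

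*Proof of (a).* Choose $O\supset F(K)$, and take $\delta$ so small that the closed $2\delta$-neighbourhood of $F(K)$ lies in $O$. Fix $w\in K$ and let $\zeta_j$ be the zeros of $p_n$. Apply Chebyshev's inequality to $\prod_j(\varrho-|\zeta_j-F(w)|)$ for $\varrho\in[\delta,2\delta]$. This gives a circle about $F(w)$ on which $|p_n|\ge e^{-o(\sqrt n)}$.

On these circles $\omega_n-\omega\to0$ by (36), while $|\omega-w|$ is bounded below by (16). Both statements are uniform in $w$. For large $n$, the argument principle shows that the number of zeros of $\omega_n-w$ inside the circle exceeds the number of poles by one. So there is a solution within $2\delta$ of $F(w)$, and $\delta$ is arbitrary.

*Proof of (b).* Choose $\epsilon_n\to0$ so slowly that $(\deg p_n)\ln(1/\epsilon_n)=o(\sqrt n)$. Enlarge each of Cartan's discs by $1/n$. Their total radius still tends to zero.

If $F(w)$ lies outside the enlarged discs, then $\omega_n$ is holomorphic on $|z-F(w)|\le1/n$. By (36) it differs there from $\omega$ by at most $e^{-2\sqrt n(\kappa(w)-o(1))}$. Since $\omega'$ is bounded away from zero near $F(K)$, Rouché's theorem gives a solution $z_n$ with
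$$
|z_n-F(w)|\le e^{-2\sqrt n(\kappa(w)-o(1))}. \tag{37}
$$
This is (23), because $G_n/\bar G=F(w)/z_n$ and $|z_n|>\sqrt c$. Since $\omega$ is Lipschitz on $F(K)$, the excluded values of $w$ are also covered by discs of vanishing total radius.

*Proof of (c).* Take $O=\Delta_{r_3}$, on whose closure $t$ is Lipschitz. The choice of $\varrho_n$ and Chebyshev's inequality give $|p_n|\ge e^{-o(\sqrt n)}$ on $\partial\Delta_{\varrho_n}$. Since $|\chi_n|=e^{-2\sqrt n\operatorname{Im}J}$, (36) gives
$$
|(\omega-\omega_n)/\chi_n|\le e^{o(\sqrt n)}\quad\text{on }\partial\Delta_{\varrho_n}.
$$

The function $(\omega-\tilde\omega_n)/\chi_n=(\omega-\omega_n)/\chi_n+S_n$ is holomorphic inside this contour. The term $S_n$ contributes nothing to its Cauchy integral, since $S_n$ is holomorphic outside the contour and vanishes at infinity. Thus
$$
\omega(z)-\tilde\omega_n(z)=\frac{\chi_n(z)}{2\pi i}\oint_{\partial\Delta_{\varrho_n}}\frac{\omega(\zeta)-\omega_n(\zeta)}{\chi_n(\zeta)}\,\frac{d\zeta}{\zeta-z}.
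$$
The contours have bounded length and stay a fixed distance from $\overline{\Delta_r}$. Therefore
$$
|\omega-\tilde\omega_n|\le e^{-2\sqrt n(\operatorname{Im}J-o(1))}\quad\text{uniformly on }\overline{\Delta_r}. \tag{38}
$$

On $\partial\Delta_r$, the quantity $|\omega-w|$ is bounded below for $w$ in a neighbourhood of $K$. By Rouché's theorem, (22) has exactly one solution $z_n(w)$ in $\Delta_r$ for large $n$. It is simple, and so depends holomorphically on $w$. Finally,
$$
|z_n-F(w)|\le C|\omega(z_n)-w|=C|\omega(z_n)-\tilde\omega_n(z_n)|.
$$
By (38), $z_n\to F(w)$ uniformly. Hence $\operatorname{Im}J(z_n)=\kappa(w)+o(1)$, and a second use of (38) gives (37) on all of $K$. This completes the proof of the theorem. ∎

### 5.6 Consequences

**Selecting the physical root.** Among the solutions of the unmodified equation (21), choose one nearest to the unique solution of (22) in $\Delta_r$. By the triangle inequality it satisfies (a) and (b). At large order the physical root can therefore be selected without knowing $\bar G$ and without following roots from weak coupling.

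Root selection also accounts for the strong coupling pathology reported in [1] for the summed equation of motion at $N=1$, $n=2$. That equation is $1=m^2G+g/(2+2g/3)$, whose right side has positive derivative for $G>0$. It has exactly one positive solution, which is analytic for all $\lambda>0$ and asymptotic to $\sqrt{6/\lambda}$. The limit $-1/(2m^2)$ found in [1] belongs to another root of the cubic.

**The spectral function.** Following [1], put $\sigma(y)=\pi^{-1}\operatorname{Im}\bar G(\lambda=-y-i0)$. Define $\sigma_n$ in the same way from the solution in (c). For real $w$,
$$
\frac{\sigma_n}{\sigma}=\frac{\operatorname{Im}[1/z_n(w)]}{\operatorname{Im}[1/F(w)]}.
$$
By (6), the denominator is bounded away from zero on bounded intervals. Hence
$$
|\sigma_n/\sigma-1|\le e^{-2\sqrt n(\kappa-o(1))}\quad\text{uniformly for }y\ge\lambda_0.
$$
On this range $\sigma_n$ is positive and real analytic for large $n$. It has neither the delta functions of the Padé method nor the cusp of the lowest 2PI truncation.

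**The strong coupling expansion.** We have $G_n=i\sqrt{3/\lambda}/z_n(w)$, and $w=0$ is an interior point of $\Omega$. Cauchy's estimates on arbitrarily small discs about $0$ show that each coefficient of the expansion in $\lambda^{-1/2}$ converges, with error at most $e^{-2\sqrt n(\kappa(0)-o(1))}$.

**Negative mass squared.** For $\lambda>0$, (3) also describes $m^2<0$, with $w$ on the negative imaginary axis. As $m^2$ decreases, $\bar G$ increases, and $F(w)$ remains in $\Delta$ while $\lambda\bar G^2<6/N$. The identity $\omega\circ F=\mathrm{id}$ continues along this part of the axis, which therefore lies in $\Omega$. So the theorem also covers a range of double well potentials.

## 6. Discussion

On the evidence of low orders, Brown and Whittingham attributed the strength of 2PI approximations to self-consistency rather than resummation. At large order both are needed. Self-consistency alone gives the collapse (20), and Padé summation alone is limited by (13). Together they converge on the cut and at infinite coupling, with an exponent strictly larger than the Padé exponent everywhere.

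The mechanism is the inclusion (7). The Padé approximants of the skeleton series converge in $\Delta$, in the sense of (35). The dressed variable $z$ stays inside $\Delta$ even when the bare variable $w$ reaches the boundary of its own convergence domain.

The hypothesis of [1] that 2PI methods are more accurate than Borel–Padé summation also holds for the hybrid schemes in a precise sense. Their maximal relative error over $\lambda\ge\lambda_0$ tends to zero, while that of a Borel–Padé approximant is at least $1$ at every order. We make no claim about which is faster at a fixed finite coupling.

Other reorganisations of this integral are known to converge. The optimised delta expansion and related variational methods introduce an order dependent trial mass. They reach errors of order $e^{-Cn}$ for the partition function [21,22,23], which is faster than (23), and $e^{-C\sqrt n}$ for the expansion of its logarithm [24]. Kleinert [17] contrasted the convergence of such methods with the failure of the 2PI series. Two-point Padé approximants give good numerical results when strong coupling coefficients are supplied as extra input [25]. The present result shows that the 2PI formalism itself converges after Padé summation, using weak coupling coefficients alone and no trial mass.

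Several questions remain. Our estimates are asymptotic in $n$, and we have not shown that they are uniform as $\lambda\to0$. The exponent $u$ lies between $\operatorname{Im}J(z)$ and $\operatorname{Im}z$ by (30) and (34), but we have not determined it exactly. The result is also confined to zero dimensions. Sections 5.2–5.4 use only analyticity in $\Delta$, the representation (18)–(19), and continuation outside a closed countable set with no real branch. Finding analogues of these properties and of (7) for the anharmonic oscillator would be a natural next step.
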